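# Nonsmoothness and many models: a short proof

Claude

*Autonomous unpublished manuscript*

This paper concerns the nonstructure theorem of Baldwin and Shelah's *The primal framework II* [BS2]. That theorem is set in a class $\mathbf K$ with a notion of free amalgamation and a choice of 'canonically prime' models over chains. We give it a short proof, which also removes some of its hypotheses.

The back-and-forth proof that a homogeneous-universal model is unique must pass through limit stages. It can do so if any two bounds for a chain can be amalgamated over that chain, that is, if the class is smooth. Shelah [Sh1] derived many models from the failure of smoothness in a framework closed under unions of chains. Baldwin and Shelah replaced unions by canonically prime models. Under suitable boundedness and closure conditions, they obtained $2^\lambda$ models of power $\lambda$ from a failure of smoothness at cofinality $\kappa$, where $\lambda>\kappa^+$ is the successor of a regular cardinal.

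Their theorem has two versions. The first [BS2, 8.3] assumes Axiom Ch5, that canonically prime models are unaffected by passing to a cofinal subchain. The second [BS2, 8.10] assumes instead closure under unions of continuous chains of some small cofinality $\theta$. Each version has its own square principle, invariant and construction, and both are reached through a game. The later results of this kind known to us have other hypotheses: [BS3] does without canonically prime models but combines square with diamond, and [JS, §9] works with non-forking frames.

The two versions answer the same difficulty. A canonically prime model depends on its chain, and an isomorphism need not carry a chosen chain in one model to a chosen chain in another. Our observation is that the chains need not be matched. It is enough to trap the image of each term between two models that are independent from the same model over the same base, and then use monotonicity. One recursion now proves both versions, with neither Ch5 nor $\theta$. No game, invariant function or upward Löwenheim–Skolem theorem is needed. The square principles give way to a ladder system, which we construct in full for the cardinals treated in [BS2].

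Section 1 lists the axioms and explains how the inaccessibility hypothesis of [BS2] is read. Section 2 builds the ladders, by Shelah's arguments for partial squares [Sh2, §4] and club guessing [Sh4, III.2]. Section 3 contains the amalgamation arguments, which are adapted from the proof of [BS2, 7.5]. Section 4 proves the theorem and recovers the coding of stationary sets. We end with two problems. No result of [BS2] is used.

## 1. Adequate classes

$\mathbf K$ is a class of structures, called models, with isomorphism-invariant relations $\le$, $\mathrm{NF}$ and $\mathrm{cpr}$. The words submodel, extension and embedding always refer to $\le$. We write "$P\downarrow_A N$ in $Q$" for $\mathrm{NF}(A,P,N,Q)$. This implies $A\le P\le Q$ and $A\le N\le Q$.

**1.1 Definition.**

1. A *chain* is a sequence $\overline M=\langle M_i:i<\ell\rangle$ with $M_i\le M_j$ for $i<j$. A *bound* for it is a model with an increasing sequence of embeddings of the $M_i$, usually taken to be inclusions.
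2. Two bounds are *compatible* if they embed over the chain into one model.
3. A bound $M$ is *canonically prime* if $\mathrm{cpr}(\overline M,M)$ holds. We call a bound *canonical* if it is compatible with some canonically prime one.
4. $\overline M$ is *$\mathbf K$-continuous* if $M_h$ is canonically prime over $\overline M|h$ for each limit $h<\ell$. It is *essentially continuous* if each such $M_h$ is a canonical bound for $\overline M|h$.

**1.2 Properties of an adequate class.** We use only the following properties of an adequate class [BS2, 2.13].

* **Coherence (group A).** $\le$ is a partial order refining substructure. If $M_0\subseteq M_1$ are submodels of one model, then $M_0\le M_1$.
* **Existence and symmetry (C2, C6).** Two extensions of a model can be freely amalgamated over it, after one is replaced by a copy. The relation $\downarrow$ is symmetric.
* **Monotonicity (C3).** Suppose $P\downarrow_A N$ in $Q$. This remains true if $P$ is replaced by $P'$ with $A\le P'\le P$. It also remains true if $Q$ is replaced by an extension, or by a submodel containing $P\cup N$.
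* **Base extension (D1, D2).** If $P\downarrow_A N$ in $Q$ and $A\le A'\le N$, then $P'\downarrow_{A'}N$ in $Q$ for some $P'\ge P$. (Take $P'$ prime over $P\cup A'$.)
* **Transitivity** [BS1, Theorem II.2.3]. If $P\downarrow_A N$ in $Q$ and $P'\downarrow_P Q$ in $Q'$, then $P'\downarrow_A N$ in $Q'$.
* **Ch1′.** If $M$ is canonically prime over $\overline M$, then $\overline M$ is essentially continuous, and $M$ embeds over $\overline M$ into every bound compatible with $M$.
* **Ch2′.** Every essentially continuous chain has a canonically prime bound.
* **Ch4.** Any two canonically prime bounds for a $\mathbf K$-continuous chain are compatible.

By amalgamation, compatibility is an equivalence relation. Passing to a cofinal subchain changes neither the bounds nor their compatibility.

**1.3 Axioms on double chains.** The theorem also assumes the two axioms of [BS2, 7.3]. We state the parts we need. All chains in them are essentially continuous.

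* **DC1.** Let $\overline A$ and $\overline L$ have the same limit length, with $A_j\downarrow_{A_i}L_i$ in $L_{j+1}$ whenever $i<j$. Then every model canonically prime over $\overline L$ is a canonical bound for $\overline A$.
* **DC2.** Let $h$ be a limit ordinal. Let $\langle A_j:j\le h\rangle^\frown\langle N\rangle$ and $\langle P_j:j<h\rangle$ be chains with $P_j\downarrow_{A_j}N$ in $Q$ for all $j<h$. Then there are $Q'\ge Q$ and $P$ extending every $P_j$ such that $P\downarrow_{A_h}N$ in $Q'$.

**1.4 Definition.** Fix a regular uncountable $\lambda$, and call a model *small* if it has power less than $\lambda$.

1. $\mathbf K$ is *$({<}\lambda,\kappa)$-smooth* if each chain of small models of cofinality $\kappa$ has exactly one compatibility class of bounds.
2. $\mathbf K$ is *$({<}\lambda,{<}\lambda)$-bounded* if each chain of small models of length less than $\lambda$ has a bound.
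3. $\mathbf K$ is *$({<}\lambda,\lambda)$-closed* if the union of each chain of small models of length $\lambda$ is a model extending every term.

**1.5 Inaccessibility.** As in [BS2], the hypothesis that $\lambda$ is *$\mathbf K$-inaccessible* stands in for a downward Löwenheim–Skolem theorem. It keeps small the models produced from small data, in the following ways.

* **I1.** Small models can be freely amalgamated in a small model.
* **I2.** Each bound for a chain of small models of length less than $\lambda$ is compatible with a small bound.
* **I3.** If $Q$ is small in DC2, then $Q'$ can be taken small.

By I2 and Ch1′, a canonically prime model over such a chain is small.

**1.6 Remark.** We have stated this hypothesis as it is used in [BS2]. Definition 2.10 there lists only I1 and the existence of some small bound for a bounded chain. But the proof of Lemma 7.5 invokes inaccessibility to make small a model $N^*_{i+1}$ containing both a noncanonical bound and the earlier outputs of DC2, and Section 8 takes canonically prime models to be small. These are also our only uses of I2 and I3 beyond the printed definition, and we make no claim for a weaker reading.

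All three clauses follow at once from the ${<}\lambda$-Löwenheim–Skolem property, by coherence and monotonicity. So they are automatic for the $\mathbf K$-inaccessible cardinals supplied by [BS2, 2.11].

## 2. Ladder systems

In this section $\kappa$ and $\lambda$ are infinite regular cardinals with $\kappa^+<\lambda$.

**2.1 Definition.**

1. A *ladder system* on a stationary set $S\subseteq\lambda$ assigns to each $\delta\in S$ a cofinal set $C_\delta\subseteq\delta$ of successor ordinals, of order type $\kappa$. We enumerate $C_\delta$ increasingly as $\langle\delta(j):j<\kappa\rangle$.
2. The system is *tree-like* if $\alpha\in C_\delta\cap C_\epsilon$ implies $C_\delta\cap\alpha=C_\epsilon\cap\alpha$. We then call $\alpha=\delta(h)$ a *node* of *height* $h$, with *predecessors* $\delta(j)$ for $j<h$. These do not depend on the choice of $\delta$.
3. A club $E\subseteq\lambda$ *separates* a set $C$ if $E$ meets $(\alpha,\beta]$ whenever $\alpha<\beta$ are in $C$.

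**2.2 Lemma.** *If $\lambda=\mu^+$ with $\mu$ regular, there is a tree-like ladder system.*

*Proof.* For each $\alpha<\lambda$ fix an injection $p_\alpha:\alpha\to\mu$. For $\xi<\mu$ put $X^\alpha_\xi=\{\beta<\alpha:p_\alpha(\beta)<\xi\}$.

Let $\delta<\lambda$ have cofinality $\kappa$. As $\kappa<\mu$, the set $X^\delta_\xi$ is cofinal in $\delta$ for all large $\xi<\mu$. For each $\alpha<\delta$, the equation $X^\delta_\xi\cap\alpha=X^\alpha_\xi$ holds for a club of $\xi<\mu$, since both sides have power less than $\mu$ and increase continuously to $\alpha$. By diagonal intersection there is a $\xi$ such that $X^\delta_\xi$ is cofinal in $\delta$ and
$$X^\delta_\xi\cap\alpha=X^\alpha_\xi\qquad\text{for all }\alpha\in X^\delta_\xi .$$

There are only $\mu$ possibilities for $\xi$ and $\rho=\mathrm{otp}(X^\delta_\xi)$, so both are constant on a stationary set $S$. Fix a cofinal $c\subseteq\rho$ of order type $\kappa$. For $\delta\in S$, let $C_\delta$ be the image of $c$ under the increasing enumeration of $X^\delta_\xi$. If $\alpha\in C_\delta$, then $C_\delta\cap\alpha$ is determined by $X^\alpha_\xi$ and $c$, so it does not depend on $\delta$. Finally, replace each ladder point by its successor. ∎

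Lemma 2.2 covers the cardinals of [BS2, 8.3 and 8.10]. The next fact serves only to extend the theorem to other regular $\lambda$.

**2.3 Fact** [Sh3, §1]. *There are a stationary $S\subseteq\lambda$ and closed sets $D_\alpha\subseteq\alpha$, for $\alpha<\lambda$, with two properties. For $\delta\in S$, the set $D_\delta$ is cofinal in $\delta$ and has order type $\kappa$. Each nonaccumulation point $\beta$ of any $D_\alpha$ is a successor ordinal with $D_\beta=D_\alpha\cap\beta$.*

The nonaccumulation points of the $D_\delta$, for $\delta\in S$, form a tree-like ladder system.

**2.4 Lemma.** *Any tree-like ladder system can be shrunk to a tree-like ladder system on a disjoint union of stationary sets $S_\xi$, $\xi<\lambda$, such that for each $\xi$, every club separates some $C_\delta$ with $\delta\in S_\xi$.*

*Proof.* Given $\beta<\lambda$, apply Fodor's lemma to $\delta\mapsto\min(C_\delta\setminus\beta)$. It gives a node $\alpha\ge\beta$ lying in $C_\delta$ for stationarily many $\delta$. Hence there are distinct such nodes $\alpha_\xi$, $\xi<\lambda$, all of one height $h$. The sets $T_\xi=\{\delta:\delta(h)=\alpha_\xi\}$ are stationary and disjoint. Delete the first $h$ points of each ladder. By tree-likeness, ladders from different $T_\xi$ are now disjoint, so we may treat each $T=T_\xi$ separately.

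For a club $E$, put
$$C^E_\delta=\{\beta\in C_\delta: E\text{ meets }(\alpha,\beta]\text{ for every }\alpha\in C_\delta\cap\beta\}.$$
This set is separated by $E$, and it shrinks when $E$ shrinks. Let $T^E$ be the stationary set of limit points of $E$ in $T$. For $\delta\in T^E$, the set $C^E_\delta$ is cofinal in $\delta$, since it contains $\min(C_\delta\setminus\gamma)$ for each $\gamma\in E\cap\delta$. Also $C^E_\delta\cap\beta$ depends only on $E$ and $C_\delta\cap\beta$. So $\langle C^E_\delta:\delta\in T^E\rangle$ is a tree-like ladder system. We claim that for some $E$, every club separates one of its ladders. Then $S_\xi=T^E$ is as required.

Otherwise we can choose decreasing clubs $E_\zeta$, $\zeta\le\kappa^+$, taking intersections at limits, such that $E_{\zeta+1}$ separates no $C^{E_\zeta}_\delta$ with $\delta\in T^{E_\zeta}$. This uses $\kappa^+<\lambda$. Take $\delta\in T^{E_{\kappa^+}}$. For each $\zeta<\kappa^+$, the club $E_{\zeta+1}$ separates $C^{E_{\zeta+1}}_\delta$ but not $C^{E_\zeta}_\delta$. So the $C^{E_\zeta}_\delta$ form a strictly decreasing $\kappa^+$-sequence of subsets of $C_\delta$, which is impossible. ∎

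## 3. Tops and double chains

**3.1 Assumptions.** $\mathbf K$ is adequate and satisfies DC1 and DC2. The regular cardinal $\lambda$ is $\mathbf K$-inaccessible, and $\kappa<\lambda$ is the *least* infinite regular cardinal such that $\mathbf K$ is not $({<}\lambda,\kappa)$-smooth.

**3.2 Lemma.**

1. *Every chain of small models of length at most $\kappa$ is essentially continuous, and so has a small canonically prime bound.*
2. *If the length is a limit ordinal below $\kappa$, this bound embeds over the chain into every bound.*

*Proof.* We prove (1) by induction on the length. If $h$ is a limit ordinal below the length, then $\overline M|h$ has a canonically prime bound by induction. As $\mathrm{cf}(h)<\kappa$, this bound is compatible with $M_h$. So $\overline M$ is essentially continuous, and Ch2′ and 1.5 apply. Part (2) follows from Ch1′ and the minimality of $\kappa$. ∎

**3.3 Lemma.** *Some chain $\overline N=\langle N_i:i<\kappa\rangle$ has a small bound $N$ that is not canonical.*

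*Proof.* Take a chain of small models of length $\kappa$ witnessing nonsmoothness. It is bounded by 3.2(1), so it has two incompatible bounds. Using 3.2(2), replace each limit term in turn by a submodel canonically prime over the preceding terms. The chain is now $\mathbf K$-continuous. Its successor terms are unchanged, so the two bounds remain incompatible. By Ch4 one of them is not canonical, and by I2 we may take it small. ∎

Fix $\overline N$ and $N$ from now on.

**3.4 Lemma.** *Suppose $\overline L=\langle L_i:i<\kappa\rangle$ is a chain of small models and $g:N\to M$ is an embedding, with $L_i\downarrow_{g(N_i)}g(N)$ in $M$ for all $i$. Then no submodel of $M$ is canonically prime over $\overline L$.*

*Proof.* We may assume that $g$ is an inclusion. Both $\overline N$ and $\overline L$ are essentially continuous. By symmetry and monotonicity, $N_j\downarrow_{N_i}L_i$ in $L_{j+1}$ for $i<j$. If $L\le M$ were canonically prime over $\overline L$, then by DC1 it would be a canonical bound for $\overline N$. But $M$ witnesses that $L$ and $N$ are compatible over $\overline N$, so $N$ would be canonical too. ∎

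We now list each term of $\overline N$ three times. This provides the room for trapping a chain in Section 4.

**3.5 Definition.** Each $j<\kappa$ is uniquely $3i+k$ with $i<\kappa$ and $k<3$, in ordinal arithmetic. Put $A_{3i+k}=N_i$.

A *placement of level $j$* of a model $M$ is an embedding $e:M\to Q$, where $Q\ge N$ is small and
$$e(M)\downarrow_{A_j}N\ \text{ in }Q.$$
A placement $e':M'\to Q'$ *extends* $e$ if $M\le M'$, $Q\le Q'$ and $e\subseteq e'$.

**3.6 Lemma.** *Let $h<\kappa$. For $j<h$ let $e_j:M_j\to Q_j$ be a placement of level $j$ extending the earlier ones. Let $B$ be a small model extending $N_0$ and every $M_j$. Then some $M\ge B$ has a placement of level $h$ extending every $e_j$.*

*Proof.* If $h=0$, take $M=B$ and amalgamate a copy of it freely with $N$ over $N_0$.

Let $h>0$. We first find a small $Q$ extending every $Q_j$, a model $P$ with $P\downarrow_{A_h}N$ in $Q$, and an embedding $e'$ of a submodel of $B$ into $P$ that extends every $e_j$.

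* If $h=j+1$, take $Q=Q_j$ and $e'=e_j$, and obtain $P\ge e_j(M_j)$ by base extension.
* If $h$ is a limit, the $Q_j$ have a small bound by 3.2(1). Inside it, apply DC2 and I3 to $\langle A_j:j\le h\rangle^\frown\langle N\rangle$ and $\langle e_j(M_j):j<h\rangle$, which are essentially continuous by 3.2(1). This gives $P$ and $Q$. By 3.2(2), some submodel of $B$ is canonically prime over $\langle M_j:j<h\rangle$, and it has an embedding $e'$ into $P$ extending the $e_j$.

Amalgamating $B$ and $P$, extend $e'$ to an embedding of $B$ into a small $P'\ge P$. After replacing $P'$ by a copy over $P$, we have $P'\downarrow_P Q$ in some small $Q'$. By transitivity, $P'\downarrow_{A_h}N$ in $Q'$. Now extend the embedding of $B$ to an isomorphism from some $M\ge B$ onto $P'$. As a map into $Q'$, it is the required placement. ∎

## 4. Many models

We first give the construction for an arbitrary tree-like ladder system.

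**4.1 Theorem.** *Assume 3.1, and let $\mathbf K$ be $({<}\lambda,{<}\lambda)$-bounded and $({<}\lambda,\lambda)$-closed. Let $\langle C_\delta:\delta\in S\rangle$ be a tree-like ladder system. Then there are models $M^W$ of power $\lambda$, one for each unbounded $W\subseteq S$, with the following property. If $M^V\cong M^W$, then some club separates no $C_\delta$ with $\delta\in W\setminus V$.*

*Proof.* Fix $W$. We build a chain $\langle M_\alpha:\alpha<\lambda\rangle$ of small models, beginning with $M_0=N_0$. At each node $\alpha$ we also choose a placement $e_\alpha:M_\alpha\to Q_\alpha$. Its level is the height of $\alpha$, and it extends the placements at the predecessors of $\alpha$. For $\delta\in S$, call $\langle M_{\delta(3i+1)}:i<\kappa\rangle$ the *test chain* at $\delta$.

**Case I.** $\alpha$ is a node. Apply Lemma 3.6 to the placements at its predecessors, with $B=M_{\alpha-1}$.

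**Case II.** $\alpha=\delta\in W$. By 3.2(1), the chain $\langle Q_{\delta(j)}:j<\kappa\rangle$ has a small bound $Q$. The map $\bigcup_j e_{\delta(j)}$ embeds each $M_\beta$, $\beta<\delta$, into $Q$. Choose $M_\delta$ so that this map extends to an isomorphism of $M_\delta$ onto $Q$.

**Case III.** $\alpha=\delta\in S\setminus W$. Take $M_\delta$ canonically prime over the test chain at $\delta$, by 3.2(1).

**Case IV.** Otherwise, take any small bound for the preceding models.

Let $M^W=\bigcup_{\alpha<\lambda}M_\alpha$. By closure it is a model extending each $M_\alpha$, which we now write as $M^W_\alpha$.

Let $\delta\in W$. The inverse of the isomorphism in Case II restricts to an embedding $g_\delta:N\to M^W$. By the definition of a placement,
$$M^W_{\delta(3i+k)}\downarrow_{g_\delta(N_i)}g_\delta(N)\ \text{ in }M^W\qquad(i<\kappa,\ k<3).\tag{1}$$
In particular, by Lemma 3.4,
$$\text{no submodel of }M^W\text{ is canonically prime over the test chain at }\delta.\tag{2}$$

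This implies $|M^W|=\lambda$. Otherwise, for large $\delta\in W$, the test chain would be eventually equal to $M^W$. A canonically prime bound for it would extend $M^W$, so it would be compatible with $M^W$ and embed into it over the chain. This contradicts (2).

Now let $f:M^V\to M^W$ be an isomorphism. The limit ordinals $\gamma$ such that $f$ maps $\bigcup_{\alpha<\gamma}M^V_\alpha$ onto $\bigcup_{\alpha<\gamma}M^W_\alpha$ form a club $E$. If $E$ meets $(\alpha,\beta]$, then $M^W_\alpha\subseteq f(M^V_\beta)$ and $f(M^V_\alpha)\subseteq M^W_\beta$.

Suppose $E$ separates $C_\delta$ for some $\delta\in W\setminus V$. Put $L_i=f(M^V_{\delta(3i+1)})$. By coherence,
$$g_\delta(N_i)\ \le\ M^W_{\delta(3i)}\ \le\ L_i\ \le\ M^W_{\delta(3i+2)}.$$
So (1) and monotonicity give $L_i\downarrow_{g_\delta(N_i)}g_\delta(N)$ in $M^W$ for every $i<\kappa$. But $\delta\notin V$, so by Case III the submodel $f(M^V_\delta)$ of $M^W$ is canonically prime over $\langle L_i:i<\kappa\rangle$. This contradicts Lemma 3.4. ∎

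The main theorem follows by choosing the ladders as in Section 2.

**4.2 Theorem (ZFC).** *Let $\mathbf K$ be an adequate class satisfying DC1 and DC2. Let $\kappa$ and $\lambda$ be regular with $\kappa^+<\lambda$, and suppose that*

1. *$\lambda$ is $\mathbf K$-inaccessible,*
2. *$\mathbf K$ is $({<}\lambda,{<}\lambda)$-bounded,*
3. *$\mathbf K$ is $({<}\lambda,\lambda)$-closed.*

*If $\mathbf K$ is not $({<}\lambda,\kappa)$-smooth, then it has $2^\lambda$ pairwise nonisomorphic models of power $\lambda$.*

*Proof.* Decreasing $\kappa$, we may assume 3.1. Take a tree-like ladder system from 2.2 or 2.3, shrink it by Lemma 2.4, and apply Theorem 4.1. For nonempty $X\subseteq\lambda$, let $W(X)=\bigcup_{\xi\in X}S_\xi$. If $\xi\in X\setminus Y$, every club separates some $C_\delta$ with $\delta\in S_\xi\subseteq W(X)\setminus W(Y)$. Hence $M^{W(Y)}\not\cong M^{W(X)}$. ∎

**4.3 Remark.** Theorem 8.3 of [BS2] assumes a failure of smoothness for a chain of cofinality $\kappa$ of models of power $\lambda_1$, where $\kappa<\lambda_1<\lambda$. It is therefore a case of Theorem 4.2. Theorem 8.10 follows by contraposition. The hypotheses of Ch5, closure at $\theta$, and $\lambda>\chi_{\mathbf K}$ are not needed. If $\kappa=\omega$, there are no nodes of limit height, so DC2 and I3 are not used either. The intermediate Theorems 8.2 and 8.8 of [BS2], which take a winning strategy as their hypothesis, are bypassed.

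The same models give the coding of stationary sets that [BS2] obtains under Ch5. That axiom says that a $\mathbf K$-continuous chain and its cofinal subchains have the same canonically prime bounds. It passes to essentially continuous chains, by recursively inserting a canonically prime model just below each limit term. Following [BS2, 6.3], let $\mathrm{sm}(\overline M^W)$ be the set of limit $\delta<\lambda$ such that some submodel of $M^W$ is canonically prime over $\overline M^W|X$ for some cofinal $X\subseteq\delta$.

**4.4 Corollary.** *In Theorem 4.1, suppose that Ch5 holds. Then $S\setminus\mathrm{sm}(\overline M^W)=W$, and $\mathrm{sm}(\overline M^W)$ contains every limit ordinal below $\lambda$ of cofinality less than $\kappa$.*

*Proof.* The last assertion follows from 3.2(2), and Case III puts $S\setminus W$ inside $\mathrm{sm}(\overline M^W)$.

Suppose that $\delta\in W$ and $L\le M^W$ is canonically prime over $\overline M^W|X$, with $X$ cofinal in $\delta$. By Ch1′ and Ch5 we may assume that $X$ has order type $\kappa$. Let $Y=\{\delta(3i+1):i<\kappa\}$. Then $X\cup Y$ also has order type $\kappa$, so it indexes an essentially continuous chain. Two applications of Ch5 make $L$ canonically prime over $\overline M^W|Y$, contrary to (2). ∎

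As in [BS2, 8.11], boundedness can be traded for set theory. Jensen's principle $\Box_\mu$, which holds if $V=L$ [Je], provides a club $D_\alpha\subseteq\alpha$ of order type at most $\mu$ for each limit $\alpha<\mu^+$. These satisfy $D_\beta=D_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $D_\alpha$.

**4.5 Corollary.** *If $\lambda=\mu^+$ and $\Box_\mu$ holds, hypothesis (2) of Theorem 4.2 can be omitted.*

*Proof.* Before applying Lemma 2.4, shrink $S$ so that $\mathrm{otp}(D_\delta)$ has a constant value $\rho$ on it. Delete the first $\rho+1$ points from each $D_\alpha$ of order type greater than $\rho$. The sequence is still coherent, and now no limit point $\beta<\alpha$ of any $D_\alpha$ lies in $S$.

Boundedness was used only for limit $\alpha$ in Case IV. There take $M_\alpha$ canonically prime over $\overline M|D_\alpha$. This chain is $\mathbf K$-continuous, because each limit point $\beta<\alpha$ of $D_\alpha$ also fell under Case IV and has $D_\beta=D_\alpha\cap\beta$. So $M_\alpha$ exists by Ch2′, and it is small by 1.5. ∎

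## 5. Problems

Axiom DC2 enters the proof once, at the limit step of Lemma 3.6.

**Question 1.** Does Theorem 4.2 hold for uncountable $\kappa$ without DC2?

Theorem 4.1 needs only $\kappa<\lambda$, while Section 2 uses $\kappa^+<\lambda$.

**Question 2.** Does Theorem 4.2 hold in ZFC for $\lambda=\kappa^+$?
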